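\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eL}{\mathscr{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ti}{\tilde i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title{The Sharp Smoothness Threshold for the Semi-parametric\\ Bernstein--von Mises Theorem in a Parabolic PDE Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the marginal posterior of the diffusivity in the periodic heat equation with unknown absorption, when the solution is observed in white noise. The absorption receives, through a link function, a rescaled Gaussian series prior with reproducing kernel Hilbert space $H^\alpha$. For every dimension $d$ and all $\alpha,s>d/2$, we show that the Bernstein--von Mises theorem holds throughout the Sobolev class $H^s$ if and only if $s\ge\alpha/2+d/4-1$. Below this threshold we find the exact worst-case exponent of the marginal contraction rate. We also treat other scalings, including the unscaled prior when $\alpha>d$, and general Gaussian priors.
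\end{abstract}

\noindent\textit{MSC:} Primary 62F15; secondary 35R30.\\
\textit{Keywords:} nonlinear inverse problem, Gaussian prior, semi-parametric bias, Stein's method.

\section{Introduction}

Let $\T^d=\mathbb R^d/\mathbb Z^d$ and $Q=\T^d\times(0,T)$, with $T<\infty$. A \textit{diffusivity} $\theta>0$, an \textit{absorption function} $f\ge0$ and a known initial state $u_0$ determine the solution $u_{\theta,f}$ of
\begin{equation}\label{eq:PDE}
\del_tu=\tfrac{\theta}{2}\Delta u-fu\quad\text{on }Q,\qquad u(\cdot,0)=u_0 .
\end{equation}
Neither $\theta$ nor $f$ is known. The data are
\begin{equation}\label{eq:obs}
X^n=u_{\theta,f}+n^{-1/2}\dot W,
\end{equation}
where $\dot W$ is Gaussian white noise on $L^2(Q)$. We write $f=\Phi(F)$ for a link function $\Phi$, and give $\theta$ and $F$ independent priors, the second one Gaussian. The question is for which true pairs $(\theta_0,F_0)$ the marginal posterior of $\theta$ satisfies a Bernstein--von Mises (BvM) theorem.

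Rescaled Gaussian priors have been the usual choice in nonlinear inverse problems since \cite{MNP}; see \cite{Nickl23}. BvM theorems for such problems are proved in \cite{Nickl20,MNP2,NicklEvol}, among others, and Kekkonen \cite{Kek} obtained contraction rates for $f$ in the heat equation with known $\theta$. Models with a separate scalar parameter are studied in \cite{Cas} and, for forward maps that are linear in $f$, in \cite{MVZ,MV}. It is known from other models that an oversmoothing prior can bias the marginal posterior \cite{CasBias,KVZ,CR}.

The closest work is that of Magra, van der Meulen and van der Vaart \cite{MMV}, who proved the BvM theorem for \eqref{eq:PDE}--\eqref{eq:obs} with a rescaled prior whose reproducing kernel Hilbert space (RKHS) lies in $H^\alpha$. They require
\[
d\le3,\qquad \alpha>\beta+d/2\ \text{ for an integer }\beta>2+d,\qquad F_0\in H^\xi\ \text{ for some }\xi>\alpha+4 .
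\]
We know of no later improvement for this model.

Our main results are Theorems~\ref{thm:main} and~\ref{thm:sharp}. Take the series prior of \cite{MMV}, with any $d\ge1$ and any $\alpha>d/2$; this is the whole range in which the prior lives on functions. For $s>d/2$, the BvM theorem holds at every $F_0\in H^s$ that identifies $\theta_0$ if and only if
\[
s\ \ge\ \frac\alpha2+\frac d4-1 .
\]
Here the ``only if'' part is proved for every smooth positive $u_0$. For example, when $d=3$ and $\alpha=8$ the condition is $s\ge15/4$, while \cite{MMV} needs $\xi>12$. When $\alpha\le2+d/2$, every $s>d/2$ is allowed. Theorem~\ref{thm:general} covers general Gaussian priors and contains the main theorem of \cite{MMV}.

The proof has three ingredients. First, the least favourable direction is as smooth as $F_0$ (Theorem~\ref{thm:info}), where \cite{MMV} loses four derivatives. Second, the error in linearising the forward map, tested against the efficient score, is quadratic in the weak norm of $H^{-2}$ (Lemma~\ref{lem:bounds}). Third, we integrate by parts in the posterior along a vector field that depends on $F$, and apply Stein's method. The use of vector fields, cut-offs and Stein's equation to prove semi-parametric BvM theorems is due to Rosa \cite{Rosa}, who applies it to white noise and histogram models. Our contribution to that step is a vector field that compensates for the link function at low regularity.

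Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. The proofs occupy Sections~\ref{sec:proofBvM}--\ref{sec:proofInfo}. They draw on the PDE estimates collected in Section~\ref{sec:PDE}.

\subsection{Notation}

Let $(e_k)$ be the real trigonometric basis of $L^2(\T^d)$, with $-\Delta e_k=\lambda_ke_k$, and let $\|h\|_{H^r}^2=\sum_k(1+\lambda_k)^r\ip{h}{e_k}^2$. The symbols $\ip\cdot\cdot$ and $\|\cdot\|_2$ refer to $L^2(\T^d)$ or $L^2(Q)$, according to context. The projection onto the span of the $e_k$ with $1+\lambda_k\le L^2$ is $P_L$, and $P_L^\perp=1-P_L$. For $\sigma>d/2$ and $|r|\le\sigma$ we use the standard inequalities
\begin{gather}
\|gh\|_{H^r}\lesssim\|g\|_{H^\sigma}\|h\|_{H^r},\label{eq:product}\\
\|P_Lh\|_\infty\lesssim L^{d/2}\|h\|_2,\qquad
\|P_L^\perp h\|_\infty\lesssim L^{d/2-\sigma}\|h\|_{H^\sigma},\qquad
\|\nabla P_Lh\|_\infty\lesssim L\|P_Lh\|_\infty .\label{eq:bern}
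\end{gather}
We also use that composition with a smooth function is a smooth map on $H^\sigma$. We abbreviate $L^2H^r=L^2(0,T;H^r)$ and $CH^r=C([0,T];H^r)$, and put
\[
\cW^r=\{y\in L^2H^{r+2}:\del_ty\in L^2H^r\}\subset CH^{r+1}.
\]
Integrals in $t$ run over $(0,T)$. The positive constants $c,C$ do not depend on $n$ and may change between lines. ``With high probability'' means with probability tending to one under the true parameter.

\section{The Statistical Inverse Problem}\label{sec:model}

\subsection{The Forward Problem and Identifiability}

Throughout, $\Theta\subset(0,\infty)$ is a compact interval with $\theta_0$ in its interior, and
\[
s>d/2,\qquad f_0\in H^s,\quad f_0>0,\qquad u_0\in H^{s+2},\quad u_0\ge0,\quad u_0\not\equiv0 .
\]
For $\theta\in\Theta$ and continuous $f\ge0$, put $A=\frac\theta2\Delta-f$ and $\eL=\del_t-A$. The solution of \eqref{eq:PDE} is $u(t)=e^{tA}u_0$. The energy identity and the maximum principle give
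\begin{equation}\label{eq:energy}
\|u(t)\|_2\le\|u_0\|_2,\qquad\theta\|\nabla u\|_2^2\le\|u_0\|_2^2,\qquad u(x,t)>0\ \text{ for }t>0 .
\end{equation}
We write $\eL^{-1}$ for the solution operator with zero initial value. Its adjoint $(\eL^*)^{-1}$ solves the equation for $\eL^*=-\del_t-A$ with zero value at time $T$. At $(\theta_0,f_0)$ we write $A_0$, $\eL_0$ and $U$ for $A$, $\eL$ and $u$. By Lemma~\ref{lem:maxreg} below,
\begin{equation}\label{eq:U}
\del_tU=e^{tA_0}A_0u_0\in\cW^{s-1},\qquad U=A_0^{-1}\del_tU\in CH^{s+2}.
\end{equation}

As in \cite{MMV}, the identifiability condition is
\begin{equation}\label{eq:I}
u_0\text{ is not an eigenfunction of }A_0.\tag{I}
\end{equation}
If \eqref{eq:I} fails, then $u_0>0$ by \eqref{eq:energy}, and all the pairs $(\theta,f_0+(\theta-\theta_0)\Delta u_0/(2u_0))$ produce the same solution. So the condition is necessary. It holds for every $(\theta_0,f_0)$ as soon as $u_0$ vanishes somewhere.

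Fix a nonzero $\chi\in C_c^\infty(0,T)$ with $\chi\ge0$, and define the time averages
\[
\bar u_j=(-1)^j\int\chi^{(j)}(t)\,u(t)\,dt,\qquad j=0,1,2 .
\]
They satisfy $A\bar u_0=\bar u_1$, $A\bar u_1=\bar u_2$ and $\bar u_0>0$. By \eqref{eq:energy} they are bounded in $H^1$, uniformly in $\theta$ and $f\ge0$. The averages $\bar U_j$ of $U$ lie in $H^{s+2}\subset C^2$. The next lemma needs no upper bound on $f$.

\begin{lemma}\label{lem:ident}
Under \eqref{eq:I}, $|\theta-\theta_0|\lesssim\sum_{j=0}^2\|\bar u_j-\bar U_j\|_2$, uniformly in $\theta\in\Theta$ and continuous $f\ge0$.
\end{lemma}

\begin{proof}
We have $\bar U_0=q(A_0)u_0$, where $q(\lambda)=\int\chi(t)e^{t\lambda}dt>0$. Hence $\bar U_0$ is not an eigenfunction of $A_0$, and $\varphi=\bar U_1/\bar U_0\in C^2$ is not constant. Put
\[
\mathsf a(u)=\int\varphi\,(\bar u_1^2-\bar u_0\bar u_2)\,dx,\qquad
\mathsf b(u)=\int\nabla\varphi\cdot(\bar u_0\nabla\bar u_1-\bar u_1\nabla\bar u_0)\,dx .
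\]
The function $f$ cancels from $\bar u_1^2-\bar u_0\bar u_2=\bar u_1A\bar u_0-\bar u_0A\bar u_1$, so $\mathsf a(u)=\frac\theta2\mathsf b(u)$. Therefore
\[
(\theta-\theta_0)\mathsf b(U)=2\bigl(\mathsf a(u)-\mathsf a(U)\bigr)-\theta\bigl(\mathsf b(u)-\mathsf b(U)\bigr),\qquad
\mathsf b(U)=\int\bar U_0^2|\nabla\varphi|^2dx>0 .
\]
Both differences on the right are $O(\sum_j\|\bar u_j-\bar U_j\|_2)$. For $\mathsf b$ this follows from the uniform $H^1$ bound and the identity
\[
\int\nabla\varphi\cdot(\bar u_i\nabla\bar u_j-\bar U_i\nabla\bar U_j)
=\int(\bar u_i-\bar U_i)\nabla\varphi\cdot\nabla\bar u_j-\int(\bar u_j-\bar U_j)\dv(\bar U_i\nabla\varphi).\qedhere
\]
\end{proof}

\subsection{Link Function and Observational Model}

Let $f_{\min}\ge0$ and let $\Phi$ be a smooth bijection from $\mathbb R$ onto $(f_{\min},\infty)$ with $\Phi'>0$. No growth condition is imposed, so $\Phi=\exp$ is allowed. From now on $f=\Phi(F)$ and $f_0=\Phi(F_0)$, with $F_0\in H^s$.

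Let $\PP^n_{\theta,F}$ be the law of \eqref{eq:obs}. The log-likelihood is $n\ip{X^n}{u}-\frac n2\|u\|_2^2$, and we take a jointly measurable version of it. Under a prior $\Pi$ for $(\theta,F)$, the posterior is denoted by $\Pi(\cdot\mid X^n)$.

\section{Semi-parametric BvM for the Diffusivity}\label{sec:main}

\subsection{Efficient Information}

By Lemma~\ref{lem:maxreg}, the map $(\theta,f)\mapsto u$ is smooth from $\Theta\times C(\T^d)$ to $L^2(Q)$. Its derivative in the direction $(1,h)$ is $\eL^{-1}(\frac12\Delta u-hu)$. The efficient information for $\theta$ is therefore
\begin{equation}\label{eq:info}
\ti=\inf_h\bigl\|\eL_0^{-1}(\tfrac12\Delta U-hU)\bigr\|_2^2 .
\end{equation}
By density, the infimum is the same over smooth $h$ and over $h\in H^{-2}$.

\begin{thm}[Information Theorem]\label{thm:info}
The infimum \eqref{eq:info} is attained at a unique $\gamma\in H^{-2}$. Put $\psi=\eL_0^{-1}(\frac12\Delta U-\gamma U)$ and $p=(\eL_0^*)^{-1}\psi$.
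\begin{enumerate}
\item[(i)] We have $\gamma\in H^s$, $\psi\in\cW^s$, $p\in CH^{s+2}$ and $\del_tp\in L^2H^{s+1}$. In these spaces, they are smooth functions of $f_0\in\{f\in H^s:f>0\}$. Moreover
\begin{equation}\label{eq:orth}
\int U(x,t)\,p(x,t)\,dt=0\qquad\text{for all }x\in\T^d .
\end{equation}
\item[(ii)] Under \eqref{eq:I}, $\ti=\|\psi\|_2^2>0$.
\item[(iii)] Let $u_0$ be smooth and strictly positive, and let $\bar f=\theta_0\Delta u_0/(2u_0)+\lambda>0$ with $\lambda$ constant. Then $\gamma(\bar f)=\Delta u_0/(2u_0)$, and $D\gamma(\bar f)-\theta_0^{-1}\mathrm{id}$ is bounded from $H^s$ to $H^{s+1}$.
\end{enumerate}
\end{thm}

In terms of $F$, the least favourable direction is $\Gamma=\Gamma(F_0)=\gamma/\Phi'(F_0)\in H^s$. Up to sign, this is the function $\gamma_{\theta_0,F_0}$ of \cite{MMV}.

\subsection{Bernstein--von Mises Theorem}

Put $\Delta_n=\ti^{-1}\ip{\dot W}{\psi}$, which has law $\mathcal N(0,\ti^{-1})$. We say that the BvM theorem holds at $(\theta_0,F_0)$ if, in $\PP^n_{\theta_0,F_0}$-probability,
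\begin{equation}\label{eq:bvm}
\Bigl\|\Pi(\theta\in\cdot\mid X^n)-\mathcal N\Bigl(\theta_0+\frac{\Delta_n}{\sqrt n},\frac1{n\ti}\Bigr)\Bigr\|_{TV}\to0 .
\end{equation}
The prior of $\theta$ has a density on $\Theta$ that is continuous and positive at $\theta_0$. Independently, for some $\alpha>d/2$ and i.i.d.\ standard normal $Z_k$,
\begin{equation}\label{eq:prior}
F=\tau_n\sum_k(1+\lambda_k)^{-\alpha/2}Z_ke_k,\qquad \tau_n=\frac{N^{\alpha+2}}{\sqrt n},\qquad N=n^\nu,\qquad\frac1{4\alpha+8}<\nu<\frac1{2d+4}.
\end{equation}
The RKHS norm is $\|\cdot\|_\cH=\sqrt nN^{-\alpha-2}\|\cdot\|_{H^\alpha}$. The number $N$ is the frequency at which the prior takes over from the data. Define the threshold
\[
s_*=\frac1{4\nu}-2,
\]
which is smaller than $\alpha$. Two scalings are of particular interest.
\begin{itemize}
\item The scaling $\tau_n=n^{-d/(4\alpha+2d+8)}$ of \cite{MMV} has $\nu=1/(2\alpha+4+d)$. It satisfies \eqref{eq:prior} for every $\alpha>d/2$, and $s_*=\alpha/2+d/4-1$.
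\item The unscaled prior $\tau_n=1$ has $\nu=1/(2\alpha+4)$. It satisfies \eqref{eq:prior} for $\alpha>d$, and $s_*=\alpha/2-1$.
\end{itemize}

\begin{thm}[Semi-parametric BvM]\label{thm:main}
Let $d\ge1$ and $\alpha,s>d/2$, and use the prior \eqref{eq:prior}. Suppose that $F_0\in H^s$, that $u_0\in H^{s+2}$ is nonnegative and nonzero, and that \eqref{eq:I} holds.
\begin{enumerate}
\item[(i)] If $s\ge s_*$, the BvM theorem \eqref{eq:bvm} holds at $(\theta_0,F_0)$.
\item[(ii)] If $s<s_*$, then $\Pi(|\theta-\theta_0|>M_nn^{-2\nu(s+2)}\mid X^n)\to0$ in probability, for every $M_n\to\infty$.
\end{enumerate}
\end{thm}

Neither the threshold in (i) nor the exponent in (ii) can be improved.

\begin{thm}[Sharpness]\label{thm:sharp}
Use the prior \eqref{eq:prior}, let $d/2<s<s_*$, and let $u_0$ be smooth and strictly positive. There is an open ball $\mathcal O\subset H^s$ on which \eqref{eq:I} holds, and a dense $G_\delta$ subset of $\mathcal O$ whose elements $F_0$ satisfy
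\[
\liminf_{n\to\infty}\ \EE^n_{\theta_0,F_0}\,\Pi\bigl(\theta>\theta_0-n^{-\kappa}\mid X^n\bigr)=0\qquad\text{for every }\kappa>2\nu(s+2).
\]
Since $2\nu(s+2)<1/2$, the BvM theorem fails at these $F_0$. Along a subsequence, the coverage of equal-tailed credible intervals tends to zero.
\end{thm}

The threshold has a simple reading. Beyond frequency $N$, the truth and the least favourable direction both have tails of size $N^{-s-2}$ in $H^{-2}$. The posterior bias is the product $N^{-2s-4}$, which equals $n^{-1/2}$ at $s=s_*$.

For priors other than the series prior, we keep the RKHS assumptions of \cite[Theorem~3]{MMV} and weaken the others.

\begin{thm}[General Gaussian Priors]\label{thm:general}
Let $d\ge1$ and $\alpha>\max(2,d/2)$. Under the prior, let $F=n^{-d/(4\alpha+2d+8)}F'$, where $F'$ is a centred Gaussian element of $C(\T^d)$ with RKHS $\mathbb H\subset H^\alpha$. If $F_0,\Gamma\in\mathbb H$, if $u_0\in H^{\alpha+2}$ is nonnegative and nonzero, and if \eqref{eq:I} holds, then \eqref{eq:bvm} holds.
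\end{thm}

\begin{remark}
As in the theorem of \cite{MMV}, we work on the torus; domains with boundary are not covered. Nor do we treat $s\le d/2$, where $H^s$ contains unbounded functions. The upper bound on $\nu$ in \eqref{eq:prior} is used to obtain uniform consistency, and we do not claim that it is necessary. It is no restriction for the scaling of \cite{MMV}.
\end{remark}

\subsection{Contraction Results}\label{sec:contraction}

In this subsection and in Sections~\ref{sec:proofBvM} and~\ref{sec:proofContraction} we assume $s\le\alpha$. For the proof of Theorem~\ref{thm:sharp} we allow $F_0$ to depend on $n$, provided that it converges in $H^s$ to a limit satisfying \eqref{eq:I}. All constants are uniform along such a sequence. Indeed, they depend on $F_0$ only through $\|F_0\|_{H^s}$, the norms in \eqref{eq:U} and Theorem~\ref{thm:info}(i), and the positive numbers $\min\bar U_0$, $\mathsf b(U)$ and $\ti$. All of these are continuous in $F_0$.

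Write $P=P_N$, and set
\[
\rho=|\theta-\theta_0|+\|f-f_0\|_{H^{-2}},\qquad\delta_n=\sqrt{N^d\log n/n},\qquad\bar\eps_n=\delta_n+N^{-s-2}.
\]
Since $s>d/2$ and $\nu<1/(2d+4)$, there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:rates}
N^{2+d/2}\bar\eps_n\le n^{-c},\qquad\delta_n\le n^{-1/4-c}.
\end{equation}
We treat two cases together, each with a centre $F^\circ$ and a rate $\eps$. Case A is the general one. Case B is a refinement used only for Theorem~\ref{thm:sharp}.
\begin{description}
\item[Case A.] Put $F^\circ=0$ and $\eps=\eps_n:=\delta_n+N^{-\alpha-2}\|PF_0\|_{H^\alpha}+N^{-2}\|P^\perp F_0\|_2$.
\item[Case B.] Assume $F_0=PF_0$. Put $F^\circ=F_0$ and $\eps=\delta_n+\omega_n$, where $\omega_n=N^{-2\alpha-2}\|F_0\|_{H^{2\alpha}}$.
\end{description}
In both cases $\delta_n\le\eps\lesssim\bar\eps_n$. In Case B the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tilt}
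|\ip{F_0}{h}_\cH|\le n\,\omega_nN^{-2}\|h\|_2 .
\end{equation}

Let $N'=N(\log n)^{1/d}$. Let $\cP$ be the orthogonal projection in $L^2(Q)$ onto the span of the functions $\chi^{(j)}(t)e_k(x)$ with $j\le2$ and $1+\lambda_k\le N'^2$. Its rank is $O(n\delta_n^2)$, and
\begin{equation}\label{eq:cP}
\|P_{N'}(\bar u_j-\bar U_j)\|_2\lesssim\|\cP(u-U)\|_2,\qquad j=0,1,2 .
\end{equation}
Let $\xi=\xi(\theta,F)$ be any measurable map into the unit ball of $L^2(Q)$. With $G=F-F^\circ$, define
\[
S=\|\cP(X^n-u)\|_2+\frac{\|PG\|_{H^\alpha}}{N^{\alpha+2}}+\frac{\|P^\perp G\|_2}{N^2}+\frac{\|P^\perp G\|_\infty}{N^{2+d/2}}+|\ip{X^n-u}{\xi}| .
\]
Finally, let $\cD=\{(\theta,F):\theta\in\Theta,\ \|F-F_0\|_\infty\le1\}$.

\begin{prop}[Contraction]\label{prop:contract}
The following hold with high probability.
\begin{enumerate}
\item[(i)] For each fixed $a>0$, $\Pi(|\theta-\theta_0|+\|F-F_0\|_\infty\ge a\mid X^n)\le e^{-n\delta_n^2}$.
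\item[(ii)] In both cases, $\rho+N^{-2}\|F-F_0\|_2\le C(S+\eps)$ on $\cD$, and
\[
\int_\cD e^{cnS^2}\,d\Pi(\cdot\mid X^n)\le e^{Cn\eps^2}.
\]
\end{enumerate}
\end{prop}

The proposition rests on two deterministic lemmas. The first replaces the a priori bound on $\|F\|_{H^\beta}$ used in \cite{MMV}, which is not available when $F_0$ lies outside the RKHS.

\begin{lemma}[Localisation]\label{lem:local}
Let $L=N^{1-\eta}$ with $0<\eta<1$. Suppose that a sequence $(\theta,F)=(\theta_n,F_n)$ in $\Theta\times C(\T^d)$ satisfies $\|\cP(u-U)\|_2\lesssim\bar\eps_n$ and $\|P_L^\perp F\|_\infty\to0$. Then $|\theta-\theta_0|+\|F-F_0\|_\infty\to0$.
\end{lemma}

\begin{lemma}[Stability Estimate]\label{lem:stab}
For large $n$, uniformly on $\cD$,
\[
\rho+N^{-2}\|F-F_0\|_2\lesssim\|\cP(u-U)\|_2+N^{-2}\|P^\perp(F-F_0)\|_2 .
\]
\end{lemma}

\section{Proofs of the BvM Theorems and of Sharpness}\label{sec:proofBvM}

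By Proposition~\ref{prop:contract}(i), the posterior of $\theta$ is consistent under every prior density that we allow. Replacing that density by the uniform density on $\Theta$ therefore changes the posterior by $o_P(1)$ in total variation. We make this replacement.

Fix $a\le1$ with $[\theta_0-a,\theta_0+a]\subset\Theta$. Let $\zeta\in[0,1]$ be a Lipschitz function of $|\theta-\theta_0|+\|F-F_0\|_\infty$ that equals $1$ on $[0,a/2]$ and $0$ on $[a,\infty)$. Let $\mu_n$ be the probability measure proportional to $\zeta\,d\Pi(\cdot\mid X^n)$. By Proposition~\ref{prop:contract}(i) again, $\|\mu_n-\Pi(\cdot\mid X^n)\|_{TV}\to0$ in probability.

\subsection{An Approximate Stein Identity}

Put $b_n=0$ in Case A, and $b_n=n^{-1/2}\ip{F_0}{\Gamma}_\cH$ in Case B. Define
\[
y=\ti^{1/2}\bigl(\sqrt n(\theta-\theta_0)-\Delta_n+b_n/\ti\bigr),\qquad R_n=\sqrt n\,\eps\,\bar\eps_n .
\]

\begin{prop}\label{prop:stein}
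In both cases, with high probability,
\[
\|\mu_n(y\in\cdot)-\mathcal N(0,1)\|_{TV}\lesssim R_n,\qquad\int|y|\,d\mu_n\lesssim1+R_n .
\]
\end{prop}

\begin{proof}
\textit{Step 1: the vector field.} On $\cD$ we have $c\le\Phi'(F)\le C$. The operator $P\Phi'(F)P$ on the range of $P$ thus has a uniformly bounded inverse. Define
\[
V=V(F)=(P\Phi'(F)P)^{-1}P\gamma,\qquad\dot u=\eL^{-1}\bigl(\tfrac12\Delta u-\Phi'(F)Vu\bigr).
\]
Then $\dot u$ is the derivative of $u$ when $(\theta,F)$ moves in the direction $(1,V)$. In the definition of $S$, take $\xi=(\dot u-\psi)/\|\dot u-\psi\|_2$ on $\cD$, and $\xi=0$ where this is undefined.

Consider the set $\cD_M=\cD\cap\{S\le M\eps\}$, where $M$ is a large constant. On it, Proposition~\ref{prop:contract}(ii) gives $\rho\lesssim\eps$ and $\|F-F_0\|_2\lesssim N^2\eps$. Since $\gamma=\Phi'(F_0)\Gamma$ and $\Gamma\in H^s\subset L^\infty$,
\[
\|\gamma-\Phi'(F)P\Gamma\|_2\lesssim\|F-F_0\|_2+\|P^\perp\Gamma\|_2\lesssim N^2\bar\eps_n .
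\]
Now $V-P\Gamma=(P\Phi'(F)P)^{-1}P(\gamma-\Phi'(F)P\Gamma)$. Using \eqref{eq:bern} and \eqref{eq:rates}, we obtain
\begin{equation}\label{eq:V}
\|V-P\Gamma\|_2\lesssim N^2\bar\eps_n,\qquad\|V\|_\infty\lesssim1,\qquad\|V\|_\cH\lesssim\sqrt n\,\bar\eps_n .
\end{equation}
The choice of $V$ makes $P(\Phi'(F)V-\gamma)=0$. This gains two derivatives:
\[
\|\Phi'(F)V-\gamma\|_{H^{-2}}\le N^{-2}\|\Phi'(F)V-\gamma\|_2\lesssim\bar\eps_n .
\]
Lemma~\ref{lem:bounds}(ii) now gives $\|\dot u-\psi\|_2\lesssim\bar\eps_n$ on $\cD_M$.

The derivative of $V$ with respect to $PF$ is the map $h\mapsto-(P\Phi'(F)P)^{-1}P(\Phi''(F)Vh)$. It has bounded norm on a space of dimension $O(N^d)$. Its trace therefore satisfies $|\dv V|\lesssim N^d$ on $\cD_M$.

\textit{Step 2: integration by parts.} Given $P^\perp F$, the posterior of the finite-dimensional vector $(\theta,PF)$ has Lebesgue density proportional to
\[
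\exp\bigl(n\ip{X^n}{u}-\tfrac n2\|u\|_2^2-\tfrac12\|PF\|_\cH^2\bigr).
\]
The map $(\theta,PF)\mapsto u\in L^2(Q)$ is smooth. By Sobolev embedding, $\ip{X^n}{u}$ thus has a version that is $C^1$ in $(\theta,PF)$ and can be differentiated inside the bracket. The function $\zeta$ is Lipschitz and has compact support in these variables.

Let $\del_V$ denote differentiation along $n^{-1/2}(1,V)$. Apply the divergence theorem, and then integrate over $P^\perp F$. For every bounded Lipschitz function $g$ this gives
\begin{equation}\label{eq:ibp}
\int\Bigl[\ti^{1/2}g'(y)\,\zeta+g(y)\,\Sigma\,\zeta+g(y)\,\del_V\zeta\Bigr]\,d\Pi(\cdot\mid X^n)=0,
\end{equation}
where
\[
\Sigma=\sqrt n\ip{X^n-u}{\dot u}+n^{-1/2}\dv V-n^{-1/2}\ip{PF}{V}_\cH .
\]
The integrability needed here is checked in the next step.

\textit{Step 3: the remainder.} Since $\sqrt n\ip{X^n-U}{\psi}=\ti\Delta_n$, we have $\Sigma=-\ti^{1/2}y+r_1+r_2+r_3+r_4$, with
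\begin{align*}
r_1&=-\sqrt n\bigl(\ip{u-U}{\psi}-\ti(\theta-\theta_0)\bigr),&r_2&=\sqrt n\ip{X^n-u}{\dot u-\psi},\\
r_3&=n^{-1/2}\dv V,&r_4&=b_n-n^{-1/2}\ip{PF}{V}_\cH .
\end{align*}
Each term is $O(R_n)$ on $\cD_M$. Indeed, $|r_1|\lesssim\sqrt n\rho^2$ by Lemma~\ref{lem:bounds}(iii). By the choice of $\xi$, $|r_2|\le\sqrt nS\|\dot u-\psi\|_2$. Next, $|r_3|\lesssim N^d/\sqrt n\le\sqrt n\delta_n^2$. Finally,
\[
r_4=-n^{-1/2}\ip{PG}{V}_\cH-n^{-1/2}\ip{F^\circ}{V-P\Gamma}_\cH .
\]
The first term is at most $S\|V\|_\cH\lesssim R_n$ in absolute value. The second vanishes in Case A. In Case B it is $O(\sqrt n\,\omega_n\bar\eps_n)$, by \eqref{eq:tilt} and \eqref{eq:V}.

On all of $\cD$ we have $\|V\|_2\lesssim1$ and $\|PF\|_2\lesssim1$. The same formulas therefore give the crude bounds $\sum_j|r_j|\le n^C(1+S)$ and $|\del_V\zeta|\le n^C$. Recall that $n\eps^2\ge n\delta_n^2=N^d\log n$. For large $M$, Proposition~\ref{prop:contract}(ii) then shows that $\cD\setminus\cD_M$ contributes at most $1/n$ to the posterior integral of $\sum_j|r_j|$. By Proposition~\ref{prop:contract}(i), the posterior integral of $|\del_V\zeta|$ is also at most $1/n$. Since $R_n\ge n^{-1/2}$, identity \eqref{eq:ibp} yields, with high probability and for all $g$ simultaneously,
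\begin{equation}\label{eq:stein}
\Bigl|\int\bigl(g'(y)-yg(y)\bigr)\,d\mu_n\Bigr|\lesssim R_n\|g\|_\infty .
\end{equation}

\textit{Step 4: Stein's equation.} For a Borel set $B$, the equation $g'(y)-yg(y)=1_B(y)-\mathcal N(0,1)(B)$ has an absolutely continuous solution with $\|g\|_\infty\le\sqrt{\pi/2}$ and $\|g'\|_\infty\le2$ \cite[Lemma~2.4]{CGS}. The law of $y$ under $\mu_n$ has a density, so \eqref{eq:stein} gives the first assertion. Taking $g=\tanh$ gives the second, because $|y|\le1+y\tanh y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume $s<\alpha$, since otherwise $s$ can be replaced by a number strictly between $\max(d/2,s_*)$ and $\alpha$. We use Case A. For fixed $F_0\in H^s$, dominated convergence gives
\[
N^{s-\alpha}\|PF_0\|_{H^\alpha}+N^s\|P^\perp F_0\|_2\to0 .
\]
Thus $\eps_n=\delta_n+o(N^{-s-2})$.

If $s\ge s_*$, then $N^{-s-2}\le n^{-1/4}$. By \eqref{eq:rates}, $n^{1/4}\bar\eps_n$ is bounded and $n^{1/4}\eps_n\to0$. Hence $R_n\to0$, and the first assertion of Proposition~\ref{prop:stein} gives \eqref{eq:bvm}.

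If $s<s_*$, then $1+R_n\lesssim\sqrt nN^{-2s-4}$. The second assertion and Markov's inequality give (ii). \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

\textit{Step 1: the ball.} Take $\bar f$ as in Theorem~\ref{thm:info}(iii), with $\lambda$ so large that $\bar f>f_{\min}$, and let $\bar F=\Phi^{-1}(\bar f)$. By that theorem, $F\mapsto\Gamma(F)$ is smooth on $H^s$. Its derivative $D\Gamma(\bar F)$ is the sum of a compact operator and multiplication by the smooth function
\[
\sigma=\frac1{\theta_0}-\frac{\Delta u_0}{2u_0}\,\frac{\Phi''(\bar F)}{\Phi'(\bar F)^2}.
\]
Since $\int\Delta u_0=0$, the function $\Delta u_0$ vanishes at some point, and there $\sigma=1/\theta_0$. Hence there is a trigonometric polynomial $\phi$ with $\int\phi^2=1$ and $2c_0:=\int\sigma\phi^2>0$.

Let $h_k$ be the function $\phi(x)\cos(2\pi kx_1)$, normalised in $H^s$. It tends weakly to zero in $H^s$, and its frequencies lie within bounded distance of $\pm(k,0,\dots,0)$. Consequently
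\begin{equation}\label{eq:hk}
\ip{D\Gamma(\bar F)h_k}{h_k}_{H^s}\to2c_0,\qquad
\ip{h_k}{h}_{H^\alpha}=(2\pi k)^{2\alpha-2s}\bigl(\ip{h_k}{h}_{H^s}+O(\|h\|_{H^s}/k)\bigr).
\end{equation}
Condition \eqref{eq:I} fails at $F$ only if $\Phi(F)-\bar f$ is constant, and such $F$ form a closed nowhere dense set. We can therefore choose an open ball $\mathcal O$ near $\bar F$ on which \eqref{eq:I} holds and $\|D\Gamma(F)-D\Gamma(\bar F)\|\le c_0$.

\textit{Step 2: a sequence of biased truths.} It suffices to treat $2\nu(s+2)<\kappa<1/2$. Fix a trigonometric polynomial $F_*\in\mathcal O$ and a small $\eta>0$. Put
\[
k=\lfloor N^{1-\eta}\rfloor,\qquad q=k/N,\qquad F_{0,n}=F_*+h_k/\log n .
\]
Then $F_{0,n}\to F_*$ in $H^s$, and Case B applies for large $n$, with $\omega_n\lesssim N^{-s-2}q^{2\alpha-s}$.

We compute $b_n$. The function $\Gamma(F_*)$ is smooth, by Theorem~\ref{thm:info} applied with arbitrarily large $s$. Hence $\ip{h_k}{\Gamma(F_*)}_{H^\alpha}$ is bounded. So is $\ip{F_*}{\Gamma(F_{0,n})}_{H^\alpha}$, because $F_*$ is a fixed trigonometric polynomial. Also
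\[
\Gamma(F_{0,n})-\Gamma(F_*)=\frac1{\log n}\int_0^1D\Gamma\Bigl(F_*+\frac{t\,h_k}{\log n}\Bigr)h_k\,dt .
\]
By \eqref{eq:hk} and the choice of $\mathcal O$, the product $\ip{F_{0,n}}{\Gamma(F_{0,n})}_{H^\alpha}$ is therefore positive and of exact order $k^{2\alpha-2s}/\log^2n$. Thus $b_n>0$ and
\[
b_n\asymp\sqrt n\,N^{-2s-4}q^{2\alpha-2s}/\log^2n .
\]
Since $s<s_*$, \eqref{eq:rates} gives $\delta_nN^{s+2}\le n^{-c}$ and $\bar\eps_n\asymp N^{-s-2}$. For small enough $\eta$ it follows that
\[
R_n/b_n\lesssim\bigl(q^s+n^{-c}q^{2s-2\alpha}\bigr)\log^2n\to0,\qquad b_n/n^{1/2-\kappa}\to\infty .
\]
By the second assertion of Proposition~\ref{prop:stein}, the posterior concentrates where $\sqrt n(\theta-\theta_0)=-(1+o(1))b_n/\ti$. In particular,
\begin{equation}\label{eq:bad}
\EE^n_{\theta_0,F_{0,n}}\,\Pi(\theta>\theta_0-n^{-\kappa}\mid X^n)\to0 .
\end{equation}

\textit{Step 3: a fixed truth.} Let $\mathcal O_{j,\kappa}$ be the set of $F_0\in\mathcal O$ such that
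\[
\EE^n_{\theta_0,F_0}\,\Pi(\theta>\theta_0-n^{-\kappa}\mid X^n)<1/j\quad\text{for some }n\ge j .
\]
This set is open, because $F_0\mapsto\PP^n_{\theta_0,F_0}$ is continuous in total variation. It is dense in $\mathcal O$, because by \eqref{eq:bad} its closure contains every $F_*$. By Baire's theorem, the intersection over all $j$ and all rational $\kappa\in(2\nu(s+2),1/2)$ is a dense $G_\delta$ subset of $\mathcal O$. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Take $s=\alpha$ and $\nu=1/(2\alpha+4+d)$. Then $\tau_n^{-2}=N^d$ and $\eps_n\asymp\bar\eps_n\asymp\delta_n=N^{-\alpha-2}\sqrt{\log n}$. Let $\cH$ now denote the RKHS of the given rescaled prior.

The inclusion $\mathbb H\subset H^\alpha$ is continuous, by the closed graph theorem. Hence a fixed multiple of the series \eqref{eq:prior} is distributed as $F$ plus an independent centred Gaussian element. By Jensen's inequality, Lemma~\ref{lem:moment} below remains true in Case A. It also remains true when we add to $S$ the term $|\ip F\Gamma_\cH|/(\sqrt n\|\Gamma\|_\cH)$, read as zero if $\Gamma=0$, since $\ip F\Gamma_\cH/\|\Gamma\|_\cH$ is standard normal under the prior.

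Let $G$ be a draw from the prior. By Anderson's inequality and the proof of Lemma~\ref{lem:mass}, the event
\[
\{\|PG\|_2\le1/n,\ \|P^\perp G\|_\infty\le CN^2\delta_n\}
\]
has probability at least $e^{-Cn\delta_n^2}$. On this event $\|G\|_\infty\lesssim N^2\delta_n$. Since $\alpha>2$, Taylor's formula and \eqref{eq:product} give
\[
\|\Phi(F_0+G)-f_0\|_{H^{-2}}\lesssim\|G\|_{H^{-2}}+\|G\|_\infty^2\lesssim\delta_n+N^4\delta_n^2\lesssim\delta_n .
\]
Shifting the event by $F_0$ costs a factor $\exp(-\frac12\|F_0\|_\cH^2)\ge e^{-CN^d}$, by \eqref{eq:CM}. So Lemma~\ref{lem:mass} holds in Case A, and with it Proposition~\ref{prop:contract}.

Now repeat the proof of Proposition~\ref{prop:stein} with the constant field $V=\Gamma$. Integrate by parts in $\theta$ and in the Gaussian coordinate $\ip F\Gamma_\cH$, conditioning on the part of $F$ that is independent of this coordinate. Then $r_3=0$ and $r_4=-n^{-1/2}\ip F\Gamma_\cH$. On $\cD_M$ we have $\|\Phi'(F)\Gamma-\gamma\|_2\lesssim\|F-F_0\|_2\lesssim N^2\delta_n$. Hence
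\[
|r_1|+|r_2|+|r_4|\lesssim\sqrt nN^2\delta_n^2+N^{d/2}\delta_n\lesssim N^{d/2-\alpha}\log n\to0 .
\]
The rest of the argument is unchanged. \qed

\section{Proofs of the Contraction Results (Section~\ref{sec:contraction})}\label{sec:proofContraction}

\subsection{Proof of Proposition~\ref{prop:contract}}

We transfer bounds from the joint law of parameter and data to the posterior, as in the remaining mass principle \cite[Theorem~8.20]{GV}. The linear statistic $\cP X^n$ takes the place of tests built from entropy, an idea that goes back to \cite{GN11}.

We use two facts about a centred Gaussian element $G$ with RKHS $\cH$; see \cite[Chapter~2]{GN16}. First, a continuous seminorm that is at most $1$ on the unit ball of $\cH$ exceeds its mean by $t$ with probability at most $e^{-t^2/2}$. Second, for symmetric measurable $B$ and $h\in\cH$,
\begin{equation}\label{eq:CM}
\PP(G-h\in B)\ge e^{-\|h\|_\cH^2/2}\,\PP(G\in B).
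\end{equation}
Let $\Pi^\circ$ be the prior with $F$ shifted by $F^\circ$. Under $\Pi^\circ$, the function $G=F-F^\circ$ has the law \eqref{eq:prior}.

\begin{lemma}\label{lem:moment}
If $(\theta,F)\sim\Pi^\circ$ and $X^n\mid(\theta,F)\sim\PP^n_{\theta,F}$, then $\EE e^{2cnS^2}\le e^{Cn\delta_n^2}$ for some $c,C>0$.
\end{lemma}

\begin{proof}
Given $(\theta,F)$, the first term of $\sqrt nS$ is the norm of a standard Gaussian vector of dimension $O(n\delta_n^2)$. The last is the modulus of a centred normal variable of variance at most one.

With $G'=G/\tau_n$, the other three terms are $\|PG'\|_{H^\alpha}$, $N^\alpha\|P^\perp G'\|_2$ and $N^{\alpha-d/2}\|P^\perp G'\|_\infty$. These seminorms are bounded on the unit ball of $H^\alpha$, uniformly in $n$. The first two have mean $O(N^{d/2})$, as one sees by summing variances. For the third, the dyadic block of $G'$ at frequency $L$ has pointwise variance $O(L^{d-2\alpha})$. By \eqref{eq:bern}, its supremum is comparable to its maximum over a grid of $O(L^d)$ points. Summing over the blocks gives
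\begin{equation}\label{eq:sup}
\EE\|P^\perp G'\|_\infty\lesssim N^{d/2-\alpha}\sqrt{\log n}.
\end{equation}
Thus all five terms have mean $O(\sqrt n\delta_n)$ and sub-Gaussian upper tails around their means. H\"older's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:mass}
Let $\eps^\circ=\eps_n$ in Case A and $\eps^\circ=\delta_n$ in Case B. For large $C$, the set
\[
\mathcal B=\{\|u-U\|_2+N^{-2}\|F-F_0\|_2\le C\eps^\circ\}
\]
satisfies $\Pi^\circ(\mathcal B)\ge e^{-Cn(\eps^\circ)^2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:sup}, $\|P^\perp F\|_\infty\le CN^2\delta_n$ with probability at least $1/2$. Condition on such a value $F^\perp$ of $P^\perp F$. Then $\|F^\perp-P^\perp F_0\|_2\lesssim N^2\eps^\circ$ and $\|F^\perp-P^\perp F_0\|_\infty\to0$.

We choose the low frequencies to cancel the effect of $F^\perp$ passing through the link. Let $\tilde\Phi$ agree with $\Phi$ on $\{|t|\le\|F_0\|_\infty+1\}$ and satisfy $c\le\tilde\Phi'\le C$ everywhere. The map $Y\mapsto P\tilde\Phi(Y+F^\perp)$ is the gradient of a strongly convex function on the range of $P$. Hence there is a unique $Y$ in that range with $P\tilde\Phi(Y+F^\perp)=Pf_0$, and
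\[
c\|Y-PF_0\|_2\le\|P\tilde\Phi(F_0)-P\tilde\Phi(PF_0+F^\perp)\|_2\lesssim N^2\eps^\circ .
\]
By \eqref{eq:bern} and \eqref{eq:rates}, $\|Y+F^\perp-F_0\|_\infty\to0$. So $\tilde\Phi$ may be replaced by $\Phi$, and
\[
\|\Phi(Y+F^\perp)-f_0\|_{H^{-2}}\le N^{-2}\|\Phi(Y+F^\perp)-f_0\|_2\lesssim\eps^\circ .
\]
By Lemma~\ref{lem:bounds}(i), $(\theta,F)\in\mathcal B$ whenever $|\theta-\theta_0|\le1/n$ and $\|PF-Y\|_2\le1/n$.

The first of these events has probability at least $c/n$. The vector $PG$ is independent of $F^\perp$. It has $O(N^d)$ independent coordinates, with standard deviations at most $n^C$, so $\Pi^\circ(\|PG\|_2\le1/n)\ge e^{-CN^d\log n}$. Finally,
\[
\|Y-F^\circ\|_\cH\le\|PF_0-F^\circ\|_\cH+\sqrt nN^{-2}\|Y-PF_0\|_2\lesssim\sqrt n\,\eps^\circ .
\]
Now apply \eqref{eq:CM}.
\end{proof}

We turn to the proposition. Let $\Lambda=d\PP^n_{\theta,F}/d\PP^n_{\theta_0,F_0}$, so that $\log\Lambda=\sqrt n\ip{\dot W}{u-U}-\frac n2\|u-U\|_2^2$. With high probability,
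\begin{equation}\label{eq:three}
\|\cP(X^n-U)\|_2\le C\delta_n,\qquad
\int\Lambda e^{2cnS^2}d\Pi^\circ\le e^{Cn\delta_n^2},\qquad
\int_{\mathcal B}\Lambda\,d\Pi^\circ\ge e^{-Cn(\eps^\circ)^2}.
\end{equation}
The first bound concerns a chi-square variable. The second follows from Markov's inequality, since the integral has the expectation that is bounded in Lemma~\ref{lem:moment}. The third follows from Lemma~\ref{lem:mass} and Jensen's inequality. Indeed, the average of $\log\Lambda$ over $\mathcal B$ is a normal variable whose mean and variance are $O(n(\eps^\circ)^2)$.

The first bound in \eqref{eq:three} gives $\|\cP(u-U)\|_2\le S+C\delta_n$. With Lemma~\ref{lem:stab}, this proves the pointwise inequality in (ii).

In Case A we have $\Pi^\circ=\Pi$, and \eqref{eq:three} gives $\int e^{2cnS^2}d\Pi(\cdot\mid X^n)\le e^{Cn\eps_n^2}$. This proves (ii) in that case. It also gives $\Pi(S>M\eps_n\mid X^n)\le e^{-n\delta_n^2}$ for large $M$. On $\{S\le M\eps_n\}$, with $L=N^{1-\eta}$, inequality \eqref{eq:bern} gives
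\[
\|P_L^\perp F\|_\infty\lesssim\|P^\perp F\|_\infty+L^{d/2-\alpha}\|PF\|_{H^\alpha}\lesssim N^{\eta(\alpha-d/2)}N^{2+d/2}\eps_n .
\]
For small $\eta$ this tends to zero, by \eqref{eq:rates}. Lemma~\ref{lem:local} then shows that $|\theta-\theta_0|+\|F-F_0\|_\infty\to0$ uniformly on $\{S\le M\eps_n\}$. This proves (i).

In Case B, $d\Pi/d\Pi^\circ$ is proportional to $\exp(-\ip{F_0}{F-F_0}_\cH)$. By \eqref{eq:tilt}, the exponent is $O(n\omega_n\delta_n)$ on $\mathcal B$. On $\cD$ its modulus is at most $Cn\omega_n(S+\eps)\le cnS^2+C'n\eps^2$. Inserting these two bounds and \eqref{eq:three} into Bayes' formula proves (ii). \qed

\subsection{Proof of Lemma~\ref{lem:local}}

The averages $\bar u_j$ are bounded in $H^1$, so \eqref{eq:cP} gives $\|\bar u_j-\bar U_j\|_2\lesssim\bar\eps_n+N^{-1}$. Hence $\theta\to\theta_0$, by Lemma~\ref{lem:ident}.

Suppose that $\|F-F_0\|_\infty\ge a>0$ along a subsequence. The function $F-F_0$ differs uniformly by $o(1)$ from $P_L(F-F_0)$. By the last inequality in \eqref{eq:bern}, there is a ball of radius $c/L$, with centre $x_n$, on which $F-F_0$ has constant sign and modulus at least $a/4$. The link is strictly increasing, and $F_0$ is bounded in a H\"older space. So on this ball $f-f_0(x_n)$ has constant sign and modulus at least some $c_1>0$.

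Let $\phi\ge0$ be a smooth bump function supported in the ball, with $\int\phi=1$ and $\|\phi\|_{H^m}\lesssim L^{m+d/2}$ for each $m$. Splitting at frequency $N$, we get for $j=0,1$ and large $m$
\[
|\ip{\bar u_j-\bar U_j}{\phi}|+|\ip{\bar u_j-\bar U_j}{\Delta\phi}|\lesssim\bar\eps_nL^{2+d/2}+N^{-m}L^{m+2+d/2}\to0 .
\]
Use $A\bar u_0=\bar u_1$, the convergence $\theta\to\theta_0$ and the boundedness of $\Delta\bar U_0$. They give
\[
\ip{f\bar u_0}{\phi}=\tfrac\theta2\ip{\bar u_0}{\Delta\phi}-\ip{\bar u_1}{\phi}=\ip{f_0\bar U_0}{\phi}+o(1)=f_0(x_n)\ip{\bar u_0}{\phi}+o(1).
\]
On the other hand $\bar u_0\ge0$, so
\[
|\ip{(f-f_0(x_n))\bar u_0}{\phi}|\ge c_1\ip{\bar u_0}{\phi}\ge c_1\min\bar U_0-o(1).
\]
This is a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:stab}}

We have
\[
(f-f_0)\bar U_0=A(\bar u_0-\bar U_0)-(\bar u_1-\bar U_1)+\tfrac12(\theta-\theta_0)\Delta\bar U_0 .
\]
On $\cD$ the function $f$ is bounded, so $A$ maps $L^2$ boundedly to $H^{-2}$. Multiplication by $1/\bar U_0\in H^{s+2}$ is bounded on $H^{-2}$. Together with Lemma~\ref{lem:ident}, this gives $\rho\lesssim\sum_j\|\bar u_j-\bar U_j\|_2$. Splitting at frequency $N'$ and using \eqref{eq:cP} and Lemma~\ref{lem:bounds}(i), we find
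\begin{equation}\label{eq:stab1}
\rho\lesssim\|\cP(u-U)\|_2+N'^{-2}\bigl(|\theta-\theta_0|+\|F-F_0\|_2\bigr).
\end{equation}
Next, $c\le\Phi'\le C$ on the relevant range, so
\[
\|F-F_0\|_2^2\lesssim\ip{f-f_0}{F-F_0}\lesssim\bigl(N^2\rho+\|P^\perp(F-F_0)\|_2\bigr)\|F-F_0\|_2 .
\]
Thus $\|F-F_0\|_2\lesssim N^2\rho+\|P^\perp(F-F_0)\|_2$. Substitute this into \eqref{eq:stab1}. Since $N/N'\to0$, the terms in $\rho$ on the right can be absorbed into the left. \qed

\section{Proof of the Information Theorem}\label{sec:proofInfo}

\subsection{Existence, and Proof of (ii)}

The operator $Ih=\eL_0^{-1}(hU)$ is bounded from $H^{-2}$ to $L^2(Q)$, by \eqref{eq:product}, \eqref{eq:U} and Lemma~\ref{lem:maxreg}. Multiplying $\eL_0Ih=hU$ by $\chi$ and integrating in time gives
\[
h\bar U_0=-\int\chi'\,Ih\,dt-A_0\int\chi\,Ih\,dt .
\]
Hence $\|h\|_{H^{-2}}\lesssim\|Ih\|_2$. So \eqref{eq:info} has the unique minimiser $\gamma=(I^*I)^{-1}I^*\eL_0^{-1}(\frac12\Delta U)$, where the adjoint is taken in $H^{-2}$. The normal equations state that $\ip{hU}{p}=\ip{Ih}{\psi}=0$ for all $h$, which is \eqref{eq:orth}.

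If $\psi=0$, then $\Delta U=2\gamma U$, and so $\bar U_1\Delta\bar U_0=\bar U_0\Delta\bar U_1$. This forces $\mathsf b(U)=0$. By the proof of Lemma~\ref{lem:ident}, that is impossible under \eqref{eq:I}.

\subsection{Proof of (i)}

Put $J=\int U\psi\,dt$ and $m=\int U^2dt$. The function $m$ is positive and lies in $H^{s+2}$. The three equations for $U$, $p$ and $\psi$ read
\[
\tfrac{\theta_0}2\Delta U=\del_tU+f_0U,\qquad
\tfrac{\theta_0}2\Delta p=-\del_tp+f_0p-\psi,\qquad
\tfrac{\theta_0}2\Delta\psi=\del_t\psi+f_0\psi-\tfrac12\Delta U+\gamma U .
\]
Apply $\frac{\theta_0}2\Delta$ to \eqref{eq:orth}. The terms containing $f_0$ vanish by \eqref{eq:orth} itself. After an integration by parts in time, we are left with
\begin{equation}\label{eq:J}
J=u_0\,p(0)+2\int p\,\del_tU\,dt+\theta_0\int\nabla U\cdot\nabla p\,dt .
\end{equation}
Applying $\frac{\theta_0}2\Delta$ to the definition of $J$ gives
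\begin{equation}\label{eq:gamma}
\Bigl(\gamma-\frac{f_0}{\theta_0}\Bigr)m=\frac{\theta_0}2\Delta J-2f_0J-U(T)\psi(T)+\frac{U(T)^2-u_0^2}{2\theta_0}-\theta_0\int\nabla U\cdot\nabla\psi\,dt .
\end{equation}
By \eqref{eq:product} and \eqref{eq:U}, the product rules used here are valid for $\psi\in\cW^{-2}$ and $p\in\cW^0$.

Suppose that $\gamma\in H^r$ with $-2\le r<s$, and let $r'=\min(r+1,s)$. We show that $\gamma\in H^{r'}$.

By Lemma~\ref{lem:maxreg}, both $\psi$ and $A_0p=(\eL_0^*)^{-1}A_0\psi$ lie in $\cW^r$. Since $\del_tp=-A_0p-\psi$, this implies
\begin{equation}\label{eq:preg}
p\in CH^{r'+2},\qquad A_0p,\ \del_tp\in L^2H^{r'+1}.
\end{equation}
By \eqref{eq:U}, the function $U$ has the same properties with $s$ in place of $r'$. We claim that each term of \eqref{eq:J} lies in $H^{r'+2}$. For the first this is clear. For the second it follows from
\[
\nabla\int p\,\del_tU\,dt=\int\bigl(\del_tU\,\nabla p-\del_tp\,\nabla U\bigr)\,dt-p(0)\nabla u_0\in H^{r'+1}.
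\]

For the third term we remove the roughness that $U$ and $p$ both inherit from $f_0$. For $y\in\{U,p\}$, put $\tilde y=y/\bar U_0$. Then
\[
\tfrac{\theta_0}2\bar U_0\,\Delta\tilde y=A_0y-\theta_0\nabla\bar U_0\cdot\nabla\tilde y-\bar U_1\tilde y .
\]
The function $f_0$ does not appear separately on the right. Hence $\tilde U\in L^2H^{s+3}$ and $\tilde p\in L^2H^{r'+3}$. By \eqref{eq:orth}, the function $\int\tilde U\tilde p\,dt$ and its gradient vanish. Therefore
\[
\int\nabla U\cdot\nabla p\,dt=\bar U_0^2\int\nabla\tilde U\cdot\nabla\tilde p\,dt\in H^{r'+2}.
\]
This proves $J\in H^{r'+2}$. Since $\psi\in L^2H^{r+2}\cap CH^{r+1}$, every term on the right of \eqref{eq:gamma} lies in $H^{r'}$. So $\gamma\in H^{r'}$.

Starting from $r=-2$, finitely many steps give $\gamma\in H^s$ and \eqref{eq:preg} with $r'=s$. Then $\psi\in\cW^s$ by Lemma~\ref{lem:maxreg}.

It remains to prove smooth dependence on $f_0$. The formula for $\gamma\in H^{-2}$, and each step above, uses only three kinds of operation: bounded multilinear maps, division by the positive functions $\bar U_0$ and $m$ in $H^{s+2}$, and inversion of $I^*I$ or of the isomorphisms in Lemma~\ref{lem:maxreg}. All of these are smooth. By induction over the steps, so are the maps in (i).

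\subsection{Proof of (iii)}

At $\bar f$ we have $U=e^{-\lambda t}u_0$. The choice $\gamma=\Delta u_0/(2u_0)$ gives $\psi=0$, so it is the minimiser. Thus $\psi$, $p$ and $J$ vanish, and $\gamma-\bar f/\theta_0=-\lambda/\theta_0$.

Let a prime denote the derivative at $\bar f$ in a direction $h\in H^s$. All bounds below are linear in $\|h\|_{H^s}$. By (i) and \eqref{eq:U}, we have $\psi'\in\cW^s$, $U'\in CH^{s+2}$ and $m'\in H^{s+2}$. Since $\psi=0$ and $\bar f$ is smooth, $p'=(\eL_0^*)^{-1}\psi'\in\cW^{s+2}$.

Differentiate \eqref{eq:J}. As $p=0$ and $U$ is smooth, we get $J'\in H^{s+3}$. Differentiating \eqref{eq:gamma} then gives
\[
(\gamma'-h/\theta_0)\,m-\lambda m'/\theta_0\in H^{s+1}.
\]
Hence $\gamma'-h/\theta_0\in H^{s+1}$. \qed

\section{PDE Results}\label{sec:PDE}

\begin{lemma}\label{lem:maxreg}
Let $\theta\in\Theta$ and $f\ge0$. Assume either that $f\in C(\T^d)$ and $-2\le r\le0$, or that $f\in H^s$ and $-2\le r\le s$. Then $y\mapsto(\eL y,y(0))$ and $y\mapsto(\eL^*y,y(T))$ are isomorphisms from $\cW^r$ onto $L^2H^r\times H^{r+1}$. The norms of their inverses are bounded in terms of $\|f\|_\infty$ or $\|f\|_{H^s}$, respectively. If $f>0$, then $A:H^{r+2}\to H^r$ is also an isomorphism. All these inverses depend smoothly on $(\theta,f)$.
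\end{lemma}

\begin{proof}
The operator $A$ is self-adjoint and nonpositive on $L^2$, with domain $H^2$, and $\|(1-A)y\|_2\asymp\|y\|_{H^2}$. By duality and interpolation,
\[
\|(1-A)^{r/2}y\|_2\asymp\|y\|_{H^r}\qquad\text{for }|r|\le2 .
\]
If $f\in H^s$, then \eqref{eq:product} and the equation $\frac\theta2\Delta y=Ay+fy$ show that $1-A$ is an isomorphism from $H^{r+2}$ to $H^r$ for $0\le r\le s$. By induction, the norm equivalence then extends up to the exponent $s+2$.

Expand in the eigenfunctions of $A$. The parabolic assertions reduce to the scalar estimate
\[
(1+\lambda)^2\int y^2dt+\int(\del_ty)^2dt\lesssim\int(\del_ty+\lambda y)^2dt+(1+\lambda)\,y(0)^2,
\]
which holds uniformly in $\lambda\ge0$ by Duhamel's formula and Young's inequality. The elliptic assertion follows because $-A\ge\min f$. Finally, the operators are affine in $(\theta,f)$, and inversion is a smooth map.
\end{proof}

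\begin{lemma}\label{lem:bounds}
Fix $R>0$. The following hold uniformly in $\theta\in\Theta$ and continuous $f$ with $0\le f\le R$, where $\rho=|\theta-\theta_0|+\|f-f_0\|_{H^{-2}}$.
\begin{enumerate}
\item[(i)] $\|u-U\|_2\lesssim\rho$ and $\|u-U\|_{L^2H^2}\lesssim|\theta-\theta_0|+\|f-f_0\|_2$.
\item[(ii)] $\|\eL^{-1}(\frac12\Delta u-gu)-\psi\|_2\lesssim(1+\|g\|_\infty)\rho+\|g-\gamma\|_{H^{-2}}$ for every bounded $g$ on $\T^d$.
\item[(iii)] $|\ip{u-U}{\psi}-\ti(\theta-\theta_0)|\lesssim\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=u-U$, $h=f-f_0$ and $\vartheta=\theta-\theta_0$. By \eqref{eq:U} and Theorem~\ref{thm:info}(i), the functions $U$ and $p$ are bounded on $Q$, together with their first two space derivatives. Also $\del_tp\in L^2(0,T;L^\infty)$.

(i) We have $w=\eL^{-1}(\frac\vartheta2\Delta U-hU)$. Apply \eqref{eq:product} and Lemma~\ref{lem:maxreg}, with $r=-2$ and with $r=0$.

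(ii) The difference to be estimated equals
\[
\eL^{-1}\Bigl(\tfrac12\Delta w-gw-(g-\gamma)U+\tfrac\vartheta2\Delta\psi-h\psi\Bigr).
\]
Bound the argument in $L^2H^{-2}$, using (i), \eqref{eq:product} and $U,\psi\in L^2H^{s+2}$. Then apply Lemma~\ref{lem:maxreg} with $r=-2$.

(iii) We also have $w=\eL_0^{-1}(\frac\vartheta2\Delta u-hu)$. By \eqref{eq:orth}, $\ip{hU}{p}=0$ and $\ti=\ip{\frac12\Delta U-\gamma U}{p}=\frac12\ip{\Delta U}{p}$. Hence
\[
\ip w\psi=\ti\,\vartheta+\tfrac\vartheta2\ip{w}{\Delta p}-\ip{hw}{p}.
\]
The middle term is $O(\rho^2)$ by (i). The direct bound $\rho\|h\|_2$ for the last term is too weak, so we first subtract the leading part of $w$. Let
\[
v=(\tfrac\theta2\Delta-1)^{-1}h,\qquad w_1=w-Uv .
\]
The function $v$ does not depend on time, and $\|v\|_2\lesssim\rho$. The function $\eL U=hU-\frac\vartheta2\Delta U$ is bounded, and a computation gives
\begin{equation}\label{eq:w1}
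\eL w_1=\theta\nabla U\cdot\nabla v+w_2,\qquad w_2=Uv+\tfrac\vartheta2\Delta U-v\,\eL U,\qquad w_1(0)=-u_0v .
\end{equation}
Here $\|w_2\|_2\lesssim\rho$. The term $\nabla U\cdot\nabla v=\dv(v\nabla U)-v\Delta U$ is $O(\rho)$ in $L^2H^{-1}$. Lemma~\ref{lem:maxreg} with $r=-1$ therefore gives $\|w_1\|_{L^2H^1}\lesssim\rho$.

By \eqref{eq:orth}, $\ip{hvU}{p}=0$. Using this, and then \eqref{eq:w1}, we obtain
\begin{align*}
\ip{hw}{p}=\ip{hw_1}{p}&=\ip{v}{(\tfrac\theta2\Delta-1)(w_1p)}=\ip{vp}{\tfrac\theta2\Delta w_1}+O(\rho^2)\\
&=\ip{vp}{\del_tw_1}-\theta\ip{vp}{\nabla U\cdot\nabla v}+O(\rho^2).
\end{align*}
Integrate the first of these terms by parts in time, using $p(T)=0$. In the second, write $v\nabla v=\frac12\nabla(v^2)$ and integrate by parts in space. The two terms become
\[
\int_{\T^d}v^2u_0\,p(0)\,dx-\ip{v\,\del_tp}{w_1}+\frac\theta2\int_Qv^2\dv(p\nabla U)\,dx\,dt .
\]
Each of these three is $O(\rho^2)$.
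\end{proof}

\end{document}
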